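\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\bbP{\mathbb{P}}
\def\bbQ{\mathbb{Q}}
\def\bbR{\mathbb{R}}
\def\bbT{\mathbb{T}}
\def\bbZ{\mathbb{Z}}
\def\bfB{\mathbf{B}}
\def\bfu{\mathbf{u}}
\def\bfx{\mathbf{x}}
\def\bfy{\mathbf{y}}
\def\bfz{\mathbf{z}}
\def\one{\mathbf{1}}
\def\Qsf{\mathbb{Q}_{\mathrm{sf}}}
\def\Rmax{\mathbb{R}_{\max}}
\def\ux{\underline{x}}
\def\ubfx{\underline{\mathbf{x}}}

\begin{document}

\title{Convexity and synchronicity in cluster patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
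By Nakanishi's synchronicity theorem, the $x$-variables, the $C$- and $G$-matrices, and the universal or principal $y$-variables of a skew-symmetrizable cluster pattern have the same periods. We strengthen this in two directions. First, we prove it for all totally sign-skew-symmetric matrices, using only the Laurent phenomenon. This includes an elementary proof of sign-coherence. Second, in the skew-symmetrizable case we show that inequalities already force periodicity: in any ordered semifield, if all coefficients of two seeds are less than $1$, then the seeds agree up to a permutation. A companion theorem for two $Y$-patterns shows that the cluster pre-earthquake map is injective in every type. We also treat generalized cluster algebras, for which the companion theorem holds in full and the first statement on inequalities has an analogue under a condition on the exchange polynomials.
\end{abstract}

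\maketitle

\section{Introduction: Two synchronicity problems}

Take a skew-symmetrizable integer matrix $B=(b_{ij})_{i,j=1}^n$, a tuple of variables $\bfx=(x_1,\dots,x_n)$, and a tuple $\bfy=(y_1,\dots,y_n)$ in a semifield $\bbP$. Write $[a]_+=\max(a,0)$ and $\hat y_k=y_k\prod_j x_j^{b_{jk}}$. The mutation of the seed $\Sigma=(\bfx,\bfy,B)$ at direction $k$ is given, for $i,j\neq k$, by
\begin{alignat}{2}
\label{eq:xmut}
x'_i&=x_i,&\quad x'_k&=x_k^{-1}\Bigl(\prod_l x_l^{[-b_{lk}]_+}\Bigr)\frac{1+\hat y_k}{1\oplus y_k},\\
\label{eq:ymut}
y'_k&=y_k^{-1},& y'_i&=y_i\,y_k^{[b_{ki}]_+}(1\oplus y_k)^{-b_{ki}},\\
\label{eq:bmut}
b'_{ik}&=-b_{ik},\ \ b'_{kj}=-b_{kj},& b'_{ij}&=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}.
\end{alignat}

Nakanishi \cite[Theorems 5.2 and 5.5]{Nak21}, building on \cite{CHL,CL}, proved that a sequence of mutations is a period of $\bfx$ exactly when it is a period of the $C$-matrices, or of the $G$-matrices. It is then a period of $\bfy$. The converse holds if the coefficients \emph{cover principal coefficients}, that is, if a semifield homomorphism sends the $y$-variables of some seed to the generators of a tropical semifield. The proof takes two deep theorems as inputs, sign-coherence and Laurent positivity \cite{GHKK}. The extension to generalized cluster algebras in \cite{Nak21} assumed a positivity conjecture, which Burcroff, Lee and Mou have since proved \cite{BLM}.

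Some hypothesis on $\bfy$ is necessary. Let $n=2$, $b_{12}=-b_{21}=-1$, and $\bbP=\bbR_{>0}$, and mutate at $1,2,1,\dots$. If $\phi$ is the golden ratio, then
\begin{equation}
\label{eq:golden}
(\phi,\phi^{-1})\to(\phi^{-1},\phi)\to(\phi,\phi^{-1}),
\end{equation}
although two mutations do not return the cluster. On the other hand,
\[
(\tfrac12,\tfrac12)\to(2,\tfrac34)\to(\tfrac72,\tfrac43)\to(\tfrac27,6)\to(2,\tfrac16)\to(\tfrac12,\tfrac12)
\]
first returns at the true period, the pentagon. Neither example covers principal coefficients.

\begin{question}
\label{q}
(1). Does synchronicity need a skew-symmetrizer, or the two deep inputs?
\par
(2). Which coefficients detect periodicity?
\end{question}

Cluster algebras were defined in \cite{FZ02} for all \emph{totally sign-skew-symmetric} matrices. Our answer to (1) is that the synchronicity theorem holds in this full generality, and that it follows from the Laurent phenomenon alone (Theorem \ref{thm:sync}). On the way we prove sign-coherence (Theorem \ref{thm:sign}). An elementary proof of it was hoped for in \cite[Section 4]{Nak21}; see also the introduction of \cite{BN}.

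Our answer to (2) is that the second example is typical. Let $B$ be skew-symmetrizable, and let $\bbP$ carry any partial order compatible with its two operations. We prove the following for two seeds $\Sigma_s$, $\Sigma_t$ of a cluster pattern.
\begin{itemize}
\item If all coefficients of $\Sigma_s$ and $\Sigma_t$ are $\le1$, then $x_{i;s}$ belongs to $\bfx_t$ whenever $y_{i;s}\ne1$ (Theorem \ref{thm:one}).
\item If a second $Y$-pattern satisfies $\bfy_s\le\bfy'_s$ and $\bfy_t\le\bfy'_t$, then $x_{i;s}$ belongs to $\bfx_t$ whenever $y_{i;s}\ne y'_{i;s}$ (Theorem \ref{thm:two}).
\end{itemize}
Thus the covering hypothesis can be replaced by a sign condition, under which we characterize exactly when $Y$-seeds and seeds are synchronous (Corollary \ref{cor:Yseed}). For example, a sequence of mutations is a period up to permutation if and only if it sends the numbers $(2,\dots,2)$ to numbers that all exceed $1$. This part uses Laurent positivity.

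Let us describe the closest earlier work. For principal coefficients, Theorem \ref{thm:one} reduces to known facts on $C$-matrices and the $g$-vector fan \cite{CHL,GHKK}. For $\bbP=\bbR_{>0}$ and $B$ of finite type, Theorem \ref{thm:two} is the injectivity in the earthquake theorem of Asaka, Ishibashi and Kano \cite{AIK}, which is modeled on Thurston's theorem for surfaces. Beyond the skew-symmetrizable case, Huang and Li \cite{HL} treated $F$-polynomials and positivity for acyclic matrices by unfolding, and the preprint of Li and Pan \cite{LP} obtains sign-coherence and positivity by a polytope construction. We do not use these results, and for sign-coherence we claim only the proof.

Several ingredients are borrowed. The summand in \eqref{eq:S} is the one in the mutation formulas for the $E$-invariant \cite[Theorem 7.1]{DWZ} and the partial $F$-invariant \cite{Cao,CFM}. The $F$-invariant is defined for elements whose $F$-polynomials have constant term $1$, and the point of Section \ref{sec:further} is to do without this. The identity \eqref{eq:pair} underlies the tropical dualities of \cite{NZ}; for its nontropical use compare \cite{GNR,Miz}. The specialization $\bfx=(1,\dots,1)$ comes from \cite{CHL,Nak21}. Convexity of the logarithms of cluster variables was used for another purpose in \cite{Ish}.

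Part \ref{part:CA} concerns ordinary cluster algebras. Section \ref{sec:patterns} fixes notation, Sections \ref{sec:further}--\ref{sec:sync} answer Question \ref{q} (1), and Sections \ref{sec:mono}--\ref{sec:ordered} address (2). Section \ref{sec:open} states what we could not prove. Part \ref{part:GCA} concerns generalized cluster algebras.

\part{Synchronicity for cluster algebras}
\label{part:CA}

\section{Cluster patterns and separation formulas}
\label{sec:patterns}

An integer matrix is \emph{sign-skew-symmetric} if for all $i,j$ either $b_{ij}=b_{ji}=0$ or $b_{ij}b_{ji}<0$. Let $\bbT_n$ be the $n$-regular tree with edges labeled by $1,\dots,n$. In this paper a \emph{$B$-pattern} is a family $\bfB=(B_t)_{t\in\bbT_n}$ of sign-skew-symmetric matrices related along edges by \eqref{eq:bmut}. No skew-symmetrizer is assumed until Section \ref{sec:mono}. The families $-\bfB$ and $\bfB^\vee=(-B_t^T)$ are again $B$-patterns, and we mark objects attached to $\bfB^\vee$ by $\vee$.

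A \emph{$Y$-pattern} $(\bfy_t)$ obeys \eqref{eq:ymut}, and a \emph{cluster pattern} $\Sigma_t=(\bfx_t,\bfy_t,B_t)$ obeys \eqref{eq:xmut}--\eqref{eq:bmut}. We write $\ubfx_t$ for the clusters without coefficients. Inverting all $y$-variables turns a $Y$-pattern of $\bfB$ into one of $-\bfB$. The semifield $\Qsf(\bfu)$ consists of the rational functions in $\bfu$ with a subtraction-free expression; its elements can be evaluated in any semifield. A $Y$-pattern is \emph{universal} if $\bfy_s=\bfu$ in $\Qsf(\bfu)$ for some $s$.

For $\sigma\in S_n$ put $P_\sigma=(\delta_{i,\sigma^{-1}(j)})$. As in \cite{Nak21}, $\sigma$ acts on tuples by $(\sigma\bfx)_i=x_{\sigma^{-1}(i)}$, on exchange matrices by $\sigma B=P_\sigma^TBP_\sigma$, and on $C$- and $G$-matrices by right multiplication by $P_\sigma$. Then $\mu_{\sigma(k)}(\sigma\Sigma)=\sigma\mu_k(\Sigma)$. Inequalities between tuples are componentwise, strict ones being strict in every component, and $\one=(1,\dots,1)$.

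For an initial point $s$, define $C^s_t$, $G^s_t$ and $F^s_{i;t}\in\Qsf(\bfu)$ by $C^s_s=G^s_s=I$, $F^s_{i;s}=1$, and the following rules along an edge from $t$ to $t'$ labeled $k$. Here $c_j,g_j$ are columns, and $b_{ij}$ are the entries of $B_t$.
\begin{align}
\label{eq:cmut}
c'_k&=-c_k,\qquad c'_j=c_j+[b_{kj}]_+c_k+b_{kj}[-c_k]_+\quad(j\ne k),\\
\label{eq:gmut}
g'_k&=-g_k+\sum_j[-b_{jk}]_+g_j-B_s[-c_k]_+,\\
\label{eq:Fmut}
F'_k&=F_k^{-1}\,\bfu^{[-c_k]_+}\Bigl(\prod_jF_j^{[-b_{jk}]_+}\Bigr)\Bigl(1+\bfu^{c_k}\prod_jF_j^{b_{jk}}\Bigr).
\end{align}
The other $g_j$ and $F_j$ do not change. We have $G^s_tB_t=B_sC^s_t$ and the \emph{separation formulas}
\begin{equation}
\label{eq:sep}
x_{i;t}=\bfx_s^{\,g_i}\,\frac{F^s_{i;t}(\hat\bfy_s)}{F^s_{i;t}|_\bbP(\bfy_s)},\qquad
y_{i;t}=\bfy_s^{\,c_i}\prod_jF^s_{j;t}|_\bbP(\bfy_s)^{b^t_{ji}}.
\end{equation}
These are stated in \cite{FZ07} for skew-symmetrizable matrices. They follow from \eqref{eq:cmut}--\eqref{eq:Fmut} by a direct induction on $t$, in which no skew-symmetrizer occurs.

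\begin{thm}[{Laurent phenomenon \cite[Theorem 3.1]{FZ02}}]
\label{thm:Laurent}
For any $B$-pattern, each $x_{i;t}$ is a Laurent polynomial in $\bfx_s$ over $\bbZ\bbP$.
\end{thm}

Taking principal coefficients and $\bfx_s=\one$ in \eqref{eq:sep}, we see that $F^s_{i;t}$ is a Laurent polynomial over $\bbZ$.

\begin{lem}
\label{lem:monomial}
If $F^s_{i;t}=1$, then the $i$th column of $G^s_t$ is a unit vector $e_j$. Hence $x_{i;t}=x_{j;s}$ for any coefficients.
\end{lem}
\begin{proof}
We have $\ux_{i;t}=\ubfx_s^{\,g}$. If $g_k<0$, pass to the cluster adjacent to $\ubfx_s$ at direction $k$. There $\ux_{i;t}$ is a monomial divided by a power of the exchange binomial. The binomial takes the value $2$ at $\one$, so it is not a unit over $\bbZ$. This contradicts Theorem \ref{thm:Laurent}, so $g\ge0$.

Now $\ux_{i;t}$ is a unit of $\bbZ[\ubfx_t^{\pm1}]$, and hence so is each $\ux_{j;s}$ with $g_j>0$. Being subtraction-free, such a variable is a Laurent monomial in $\ubfx_t$ with coefficient $1$. It is not constant, and its exponents are nonnegative by the first paragraph. Comparing total degrees gives $\sum_jg_j=1$.
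\end{proof}

For an edge from $t$ to $t'$ labeled $k$ and for $\theta\in\bbR$, define linear involutions $X_\theta$, $Y_\theta$ of $\bbR^n$ by, for $i\ne k$,
\begin{alignat*}{2}
(X_\theta a)_i&=a_i,&\qquad (X_\theta a)_k&=-a_k+\sum_j([-b_{jk}]_++\theta b_{jk})a_j,\\
(Y_\theta w)_k&=-w_k,& (Y_\theta w)_i&=w_i+([b_{ki}]_+-\theta b_{ki})w_k.
\end{alignat*}
The reversed edge with parameter $1-\theta$ gives the same maps. Since $b^\vee_{ki}=-b_{ik}$, we have $Y^\vee_\theta=X_\theta^T$. Therefore
\begin{equation}
\label{eq:pair}
\langle X_\theta a,Y^\vee_\theta q\rangle=\langle a,q\rangle .
\end{equation}

\section{Fundamental results from the Laurent phenomenon}
\label{sec:further}

\subsection{A convexity identity}
A \emph{tropical pattern} is a $Y$-pattern $w=(w_t)$ in the semifield $\Rmax=(\bbR,+,\max)$. Its mutation is $Y_0$ where $w_{k;t}\le0$ and $Y_1$ where $w_{k;t}\ge0$. So each $w\mapsto w_t$ identifies the set of tropical patterns with $\bbR^n$, and the transition maps are piecewise given by unimodular matrices. Put
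\[
K_t^{\pm}=\{w\mid \pm w_t\ge0\}.
\]
Call $w$ \emph{generic} if $w_{k;t}\ne0$ for all $k,t$. This holds if the entries of one $w_t$ are linearly independent over $\bbQ$, so generic patterns are dense. For generic $w$, give the edge leaving $t$ with label $k$ the parameter $\theta=1$ if $w_{k;t}>0$, and $\theta=0$ otherwise.

A family of vectors $q_r\in\bbR^n$ on a path is \emph{$w$-linear} if $q_{r'}=Y^\vee_\theta q_r$ on each edge, with these parameters. A tropical pattern $q$ of $\bfB^\vee$ is $w$-linear if it is \emph{compatible} with $w$ on the path. By this we mean that $q_{k;r}w_{k;r}\ge0$ whenever $r$ is an endpoint of an edge of the path labeled $k$.

Let $f^s_{i;t}(v)$ be the value of $F^s_{i;t}$ in $\Rmax$ at $v_s$. Since $F^s_{i;t}$ is both subtraction-free and a Laurent polynomial,
\[
f^s_{i;t}(v)=\max\{\langle m,v_s\rangle\mid m\text{ is an exponent of }F^s_{i;t}\}.
\]
Indeed, both sides are continuous, and at a general point both equal $\lim_{\lambda\to\infty}\lambda^{-1}\log F^s_{i;t}(e^{\lambda v_s})$. By \eqref{eq:Fmut} this function is linear near a generic $w$, so the maximum at $w$ is attained at a unique exponent $m^s_{i;t}(w)$. Define a vector $E^s_t(v,w)$ by
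\[
E^s_{i;t}(v,w)=f^s_{i;t}(v)-\langle m^s_{i;t}(w),v_s\rangle\ \ge\ 0 .
\]
This inequality is our only use of Theorem \ref{thm:Laurent} in the proof of sign-coherence.

Let $s=r_0,r_1,\dots,r_L=t$ be a path with labels $k_1,\dots,k_L$, and abbreviate $v(a)=v_{k_a;r_a}$. Put $\ell(\alpha,\beta)=|\alpha|$ if $\alpha\beta<0$, and $\ell(\alpha,\beta)=0$ otherwise.

\begin{lem}
\label{lem:E}
Let $v,w$ be tropical patterns with $w$ generic, and let $q$ be $w$-linear on the path. Then
\begin{equation}
\label{eq:E}
\langle E^s_t(v,w),q_t\rangle=\sum_{a=1}^Lq(a)\,\ell(v(a),w(a))=-\langle E^t_s(v,w),q_s\rangle .
\end{equation}
\end{lem}
\begin{proof}
Consider an edge from $r$ to $r'$ with label $k$ and parameter $\theta$. By \eqref{eq:sep} and \eqref{eq:Fmut},
\begin{align*}
v_{k;r}&=\langle c_k,v_s\rangle+\sum_jb_{jk}f_j(v),\\
f'_k(v)&=-f_k(v)+\langle[-c_k]_+,v_s\rangle+\sum_j[-b_{jk}]_+f_j(v)+[v_{k;r}]_+ .
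\end{align*}
Taking $v$ near $w$ gives
\[
m'_k=-m_k+[-c_k]_++\sum_j[-b_{jk}]_+m_j+\theta\Bigl(c_k+\sum_jb_{jk}m_j\Bigr).
\]
Pair this with $v_s$ and subtract. Since $[v_{k;r}]_+-\theta v_{k;r}=\ell(v_{k;r},w_{k;r})$, we obtain
\[
E^s_{r'}=X_\theta E^s_r+\ell(v_{k;r},w_{k;r})\,e_k .
\]
The value of $\ell$ is the same at $r$ and $r'$. So \eqref{eq:pair} and $E^s_s=0$ give the first equality. Reversing the path changes the sign of each $q(a)$, which gives the second.
\end{proof}

For tropical patterns $v$ of $\bfB$ and $q$ of $\bfB^\vee$, put
\begin{equation}
\label{eq:S}
S_{s,t}(v,q)=\sum_{a=1}^Lq(a)\,\ell(v(a),q(a)).
\end{equation}
Each summand changes sign when the path is reversed, and also when $v$ and $q$ are interchanged. Hence
\begin{equation}
\label{eq:swap}
S_{s,t}(v,q)=S^\vee_{t,s}(q,v).
\end{equation}
If $q$ is compatible with a generic $w$ on the path, then Lemma \ref{lem:E} gives
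\begin{equation}
\label{eq:SE}
S_{s,t}(v,q)=\langle E^s_t(v,w),q_t\rangle .
\end{equation}

\subsection{Sign-coherence}

\begin{thm}[Sign-coherence]
\label{thm:sign}
Let $\bfB$ be any $B$-pattern. For any $s,t,k$ and any sign $\varepsilon$, the function $w\mapsto w_{k;s}$ on $K^\varepsilon_t$ and the function $q\mapsto q_{k;s}$ on $K^{\vee\varepsilon}_t$ are both nonnegative or both nonpositive.
\end{thm}
\begin{proof}
We use induction on the distance $d$ from $s$ to $t$, for all $B$-patterns and both signs at once. The case $d=0$ is clear. Replacing $(\bfB,w)$ by $(-\bfB,-w)$, we may assume $\varepsilon=+$. Let $s'$ be the neighbor of $s$ at direction $k$. We may assume that $s'$ is farther from $t$ than $s$, since otherwise the induction hypothesis applies at $s'$.

Each edge of the path from $s$ to $t$ has an endpoint within distance $d-1$ of $s$, and one within distance $d-1$ of $t$. So on this path the elements of $K_s^-$ are compatible with those of $K_s^{\vee-}$, and the elements of $K_t^+$ with those of $K_t^{\vee+}$.

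\emph{Step 1.} Choose a generic $w^\vee\in K_s^{\vee-}$. By \eqref{eq:swap} and by \eqref{eq:SE} for $\bfB^\vee$,
\begin{equation}
\label{eq:neg}
S_{s,t}(v,q)=\langle E^{\vee t}_s(q,w^\vee),v_s\rangle\le0\qquad\text{for all $v\in K_s^-$ and all $q$.}
\end{equation}

\emph{Step 2.} Suppose that $w_{k;s}>0$ for some $w\in K_t^+$, which we may take generic. Let $q\in K_t^{\vee+}$. It is $w$-linear on the path from $s$ to $t$. Extend this $w$-linear family to $s'$ by the linear rule, and let $v$ be the tropical pattern with $v_s=-\one$. Lemma \ref{lem:E} for the path from $s'$ to $t$ gives
\[
0\le\langle E^{s'}_t(v,w),q_t\rangle=q_{k;s}\,\ell(-1,w_{k;s})+S_{s,t}(v,q)\le q_{k;s}.
\]

\emph{Step 3.} Thus, if the first function takes a positive value, the second is nonnegative. The second is then positive at generic points. Interchanging $\bfB$ and $\bfB^\vee$, we see that the first is nonnegative too. The same argument applies if the second function takes a positive value. In the remaining case both are nonpositive.
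\end{proof}

In particular, \eqref{eq:neg} holds for all $s,t$. We now recover the usual consequences; compare \cite{FZ07,NZ}.

\begin{cor}
\label{cor:CG}
For any $B$-pattern and any $s,t$, the following hold.
\par
(1). The $k$th columns of $C^s_t$ and $C^{\vee s}_t$ are nonzero, and they are both nonnegative or both nonpositive.
\par
(2). $F^s_{i;t}$ is a polynomial with constant term $1$.
\par
(3). $(G^s_t)^TC^{\vee s}_t=I$.
\par
(4). $w_t=(C^s_t)^Tw_s$ for all $w\in K_s^-\cup K_t^+$.
\end{cor}
\begin{proof}
By \eqref{eq:cmut}, the tropical pattern with $w_s=-e_i$ has $w_{k;t}=-c_{ik}$. By Theorem \ref{thm:sign}, the map $w_s\mapsto w_t$ is a fixed product of maps $Y_\theta$ on $K_s^-$. This proves (1), and (4) on $K_s^-$.

By (1), \eqref{eq:Fmut} and induction, $F^s_{i;t}$ is a power series with constant term $1$. This gives (2).

Using $G^s_tB_t=B_sC^s_t$ in \eqref{eq:gmut}, we see that the rows of $G^s_t$ mutate by $X_\theta$, with $\theta=0$ if $c_k\ge0$ and $\theta=1$ if $c_k\le0$. The rows of $C^{\vee s}_t$ mutate by $Y^\vee_\theta$ with the same $\theta$. So (3) follows from \eqref{eq:pair}.

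Finally, take generic $w\in K_t^+$ and $q\in K_t^{\vee+}$. By \eqref{eq:SE} and \eqref{eq:neg}, $E^s_t(v,w)=0$ for all $v\in K_s^-$. For such $v$ we have $f^s_{i;t}(v)=0$ by (2). Hence $m^s_{i;t}(w)=0$, and so $f^s_{i;t}(w)=0$. Now \eqref{eq:sep} gives (4) at $w$, and continuity gives it on $K_t^+$.
\end{proof}

\section{Synchronicity without a skew-symmetrizer}
\label{sec:sync}

\subsection{Detropicalization}
The next lemma replaces the use of Laurent positivity in \cite{CHL,Nak21}.

\begin{lem}
\label{lem:detrop}
Let $w$ be generic. Suppose that a $w$-linear family $q$ on the path from $s$ to $t$ has $q_s>0$ and $q_t>0$. Then $F^s_{i;t}=1$ for all $i$, and $G^s_t$ is a permutation matrix.
\end{lem}
\begin{proof}
The left side of \eqref{eq:E} is nonnegative and the right side is nonpositive. So $E^s_t(v,w)=0$ for all $v$. Thus $f^s_{i;t}$ is linear, and $F^s_{i;t}$ has only one term. Apply Corollary \ref{cor:CG} (2), (3) and Lemma \ref{lem:monomial}.
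\end{proof}

\begin{prop}
\label{prop:star}
If $K_s^+\cap K_t^+$ has an interior point, then for some $\sigma\in S_n$,
\begin{equation}
\label{eq:star}
\begin{gathered}
F^s_{i;t}=F^{\vee s}_{i;t}=1\quad(1\le i\le n),\qquad B_t=\sigma B_s,\\
G^s_t=C^s_t=G^{\vee s}_t=C^{\vee s}_t=P_\sigma .
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
Take generic $w\in K_s^+\cap K_t^+$ and $q\in K_s^{\vee+}$. By Theorem \ref{thm:sign}, corresponding coordinates of $w$ and $q$ have the same sign at every vertex. So Lemma \ref{lem:detrop} applies to both $\bfB$ and $\bfB^\vee$, and the $F$-polynomials are $1$. By Corollary \ref{cor:CG} (3), $G^s_t=C^{\vee s}_t=P_\tau$ and $G^{\vee s}_t=C^s_t=P_\sigma$ for some $\sigma,\tau$.

By \eqref{eq:sep}, $w_t=\sigma w_s$ and $q_t=\tau q_s$ for \emph{all} tropical patterns $w$ of $\bfB$ and $q$ of $\bfB^\vee$. Let $s'$ be the neighbor of $s$ at direction $j$, and take generic $w\in K_{s'}^+$ and $q\in K_{s'}^{\vee+}$. The only negative entry of $w_s$, and of $q_s$, is the $j$th. So the only negative entries of $w_t$ and $q_t$ are at $\sigma(j)$ and $\tau(j)$. Theorem \ref{thm:sign} gives $\sigma(j)=\tau(j)$. Finally, $G^s_tB_t=B_sC^s_t$ gives $B_t=\sigma B_s$.
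\end{proof}

\subsection{$xy/GC$ synchronicity}

\begin{thm}[$xy/GC$ synchronicity]
\label{thm:sync}
Let $\bfB$ be any $B$-pattern, not necessarily skew-symmetrizable. Let $(\Sigma_t)$ be a cluster pattern of $\bfB$ with coefficients in any semifield, and let $t_0\in\bbT_n$. For $s,t\in\bbT_n$ and $\sigma\in S_n$, the following are equivalent:
\par
(a). $G^{t_0}_t=\sigma G^{t_0}_s$.
\par
(b). $C^{t_0}_t=\sigma C^{t_0}_s$.
\par
(c). $\bfx_t=\sigma\bfx_s$.
\par
(d). The universal $y$-variables at $t$ are those at $s$ permuted by $\sigma$.
\par
(e). $\Sigma_t=\sigma\Sigma_s$.
\par\noindent
Moreover, these conditions hold for $\bfB$ if and only if they hold for $\bfB^\vee$, and if and only if they hold for $-\bfB$.
\end{thm}
\begin{proof}
We show that each condition is equivalent to \eqref{eq:star}, which is symmetric in $\bfB$ and $\bfB^\vee$. The assertion on $-\bfB$ then follows from (d) by inverting the $y$-variables.

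By \eqref{eq:sep}, condition \eqref{eq:star} implies (d) and (e), and (e) implies (c). Evaluating (d) on $K_{t_0}^-$ gives (b).

((b) $\Longrightarrow$ \eqref{eq:star}). By Corollary \ref{cor:CG} (4), the cone $K_r^+$ is given in the coordinates at $t_0$ by $(C^{t_0}_r)^Tw_{t_0}\ge0$. So $K_t^+=K_s^+$, and $w_t=\sigma w_s$ on this cone. Proposition \ref{prop:star} gives \eqref{eq:star} for some permutation, which must be $\sigma$.

((a) $\Longleftrightarrow$ \eqref{eq:star}). By Corollary \ref{cor:CG} (3), condition (a) is condition (b) for $\bfB^\vee$.

((c) $\Longrightarrow$ \eqref{eq:star}). Applying $\bbP\to\{1\}$ to the Laurent expansions gives $\ubfx_t=\sigma\ubfx_s$. Evaluate the $\ubfx_r$ in $\Rmax$, starting from a vector $a_s$ with $\bbQ$-linearly independent entries. The resulting vectors $a_r$ have the same property, because the transition maps are piecewise unimodular. The values $w_r=B_r^Ta_r$ of the $\hat y$-variables form a tropical pattern.

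We have $w_{k;r}\ne0$ unless the $k$th row and column of $B_r$ vanish. In that case they vanish for every $r$, the index $k$ affects no other index, and the map $X_\theta$ at direction $k$ is independent of $\theta$. Redefine $w_{k;s}=1$ for these $k$. Then $w$ is generic, and near $a_s$ the map $a_s\mapsto a_t$ is the product of the maps $X_\theta$ with the parameters of $w$.

This product is therefore $\sigma$. By \eqref{eq:pair}, so is the product of the maps $Y^\vee_\theta$. Lemma \ref{lem:detrop} gives $F^s_{i;t}=1$ for all $i$, and then $G^s_t=P_\sigma$ by \eqref{eq:sep}. This is (a) with $t_0=s$, which implies \eqref{eq:star}.
\end{proof}

In particular, for every totally sign-skew-symmetric matrix, a cluster determines its seed, and the exchange graph does not depend on the coefficients.

\section{Monotonicity of $y$-variables}
\label{sec:mono}

From now on $\bfB$ is skew-symmetrizable. Fix positive integers $\delta_i$ with $b^t_{ij}\delta_j=-b^t_{ji}\delta_i$ for all $t$. We use one more known result.

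\begin{thm}[Laurent positivity \cite{LS,GHKK}]
The coefficients of $F^s_{i;t}$ are nonnegative integers.
\end{thm}

Fix $s,t\in\bbT_n$, and put
\[
I=\{i\mid\ux_{i;s}\notin\ubfx_t\},\qquad J=\{k\mid\ux_{k;t}\notin\ubfx_s\}.
\]
If $i\notin I$, then $F^t_{i;s}(\one)=1$ by \eqref{eq:sep}, and so $F^t_{i;s}=1$. Together with Lemma \ref{lem:monomial}, this shows that $i\notin I$ if and only if $F^t_{i;s}=1$. In that case $x_{i;s}\in\bfx_t$ for any coefficients. The same applies to $J$. Let
\[
N_i=\{g+B_tm\mid m\text{ is an exponent of }F^t_{i;s}\},
\]
where $g$ is the $i$th column of $G^t_s$. This is the set of exponents of $\ux_{i;s}$ in the cluster $\ubfx_t$.

\subsection{Positive real coefficients}
Regard $\bfy_t$ as a function of $\bfy_s\in\bbR_{>0}^n$.

\begin{lem}
\label{lem:Jac}
At every point of $\bbR^n_{>0}$, the vector
\[
\Bigl(\frac{\delta_k}{\delta_i}\,\frac{\partial\log y_{k;t}}{\partial\log y_{i;s}}\Bigr)_{k=1}^n
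\]
lies in the convex hull of $N_i$.
\end{lem}
\begin{proof}
Fix the point. On each edge of the path between $s$ and $t$, put $\theta=y_k/(1+y_k)$. The logarithmic Jacobian of \eqref{eq:ymut} is $Y_\theta$.

Use these fixed numbers $y_k$ in \eqref{eq:xmut}, with $\oplus=+$, to define the $x$-variables as functions of $\bfx_t\in\bbR^n_{>0}$. At $\bfx_t=\one$ all $x$-variables equal $1$, and the logarithmic Jacobian of \eqref{eq:xmut} is $X_\theta$.

With $\Delta=\mathrm{diag}(\delta_i)$ we have $Y^\vee_\theta=\Delta Y_\theta\Delta^{-1}$. So \eqref{eq:pair} gives
\[
\delta_k\frac{\partial\log y_{k;t}}{\partial\log y_{i;s}}=\delta_i\frac{\partial\log x_{i;s}}{\partial\log x_{k;t}}\bigg|_{\bfx_t=\one}.
\]
By \eqref{eq:sep} and positivity, $x_{i;s}$ is a positive linear combination of the monomials $\bfx_t^m$ with $m\in N_i$. Its logarithmic gradient is thus a weighted average of $N_i$.
\end{proof}

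\begin{lem}
\label{lem:shared}
The functions $y_{k;t}$ with $k\in J$ depend only on $(y_{j;s})_{j\in I}$. So does $y_{k;t}/y_{i;s}$ whenever $\ux_{i;s}=\ux_{k;t}$.
\end{lem}
\begin{proof}
Let $\ux_{i;s}=\ux_{k;t}$, so that $N_i=\{e_k\}$. By Lemma \ref{lem:Jac}, $y_{l;t}$ is independent of $y_{i;s}$ for $l\neq k$, and $y_{k;t}$ is homogeneous in $y_{i;s}$ of degree $\delta_i/\delta_k$. This degree is an integer, since $y_{k;t}$ is rational. By symmetry so is $\delta_k/\delta_i$. Hence the degree is $1$.
\end{proof}

Assume $I\neq\emptyset$, and view $\bbR^J$ as a coordinate subspace of $\bbR^n$. Define an open cone in $\bbR^J$ and a linear form by
\begin{gather*}
\Omega=\{\gamma\in\bbR_{>0}^J\mid\langle\gamma,m\rangle<0\text{ for all }i\in I,\ m\in N_i\},\\
L(\gamma)=\sum_{k\in J}\delta_k\gamma_k\log y_{k;t}\big|_{\bfy_s=\one}.
\end{gather*}

\begin{prop}
\label{prop:beta}
The vector $\beta$ with entries $\beta_k=\log F^s_{k;t}(\one)$ lies in $\Omega$, and $L(\beta)=0$.
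\end{prop}
\begin{proof}
We have $\beta_k>0$ for $k\in J$ and $\beta_k=0$ otherwise. Specialize $\ubfx_s=\one$, so that $\ux_{k;t}=e^{\beta_k}$. For $i\in I$, the expansion \eqref{eq:sep} of $\ux_{i;s}$ in $\ubfx_t$ then writes $1$ as a sum of at least two terms. Each is a positive integer times $e^{\langle\beta,m\rangle}$, and every $m\in N_i$ occurs. Hence $\langle\beta,m\rangle<0$.

By \eqref{eq:sep} we have $\log y_{k;t}=\sum_j\beta_jb^t_{jk}$ at $\bfy_s=\one$. So $L(\beta)=\beta^TB_t\Delta\beta$, which vanishes because $B_t\Delta$ is skew-symmetric.
\end{proof}

Call $\gamma\in\Omega\cap\bbZ^J$ \emph{admissible} if $\langle\gamma,m\rangle\le-2$ for all $i\in I$ and $m\in N_i$. Every rational point of $\Omega$ has an admissible multiple. For admissible $\gamma$, put
\[
M_\gamma(\bfy_s)=\prod_{k\in J}y_{k;t}^{\delta_k\gamma_k}\ \in\ \Qsf(\bfy_s).
\]
This function depends only on $(y_{i;s})_{i\in I}$. By Lemma \ref{lem:Jac} there is an integer $N$ such that, on all of $\bbR^n_{>0}$,
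\begin{equation}
\label{eq:slope}
2\le-\frac{\partial\log M_\gamma}{\partial\log y_{i;s}}\le N-1\qquad(i\in I).
\end{equation}

\subsection{Ordered semifields}

\begin{defn}
An \emph{ordered semifield} is a semifield with a partial order such that $a\le b$ implies $ac\le bc$ and $a\oplus c\le b\oplus c$.
\end{defn}

\begin{ex}
The semifield $\bbR_{>0}$ has its usual order. The tropical semifield $\mathrm{Trop}(\bfu)$, in which $\oplus$ takes the minimum of exponents, is ordered by declaring $\bfu^a\le\bfu^b$ when $a\ge b$; thus $u_i<1$. The opposite of an order is again an order.

In fact, every semifield is ordered by the relations $a\le a$ and $a\le a\oplus c$. To check antisymmetry, let $f=c\oplus e$ satisfy $1\oplus f=1$. Then $c/f\oplus c=c/f$, and so $1\oplus c=(c/f\oplus c)\oplus e/f=1$.
\end{ex}

We transfer \eqref{eq:slope} to ordered semifields by means of the following theorem. An \emph{initial form} of a polynomial is the sum of its terms on a face of its Newton polytope, the whole polytope included.

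\begin{thm}[Handelman \cite{Han}; see also \cite{DT}]
\label{thm:Han}
Let $P$ be a nonzero real polynomial whose initial forms are all positive on the open positive orthant. Then there is a nonzero polynomial $Q$ such that $Q$ and $PQ$ have nonnegative coefficients.
\end{thm}

If $P$ has rational coefficients, then $Q$ can be chosen rational, because the possible $Q$ of bounded degree form a rational polyhedral cone. So $P$ is then subtraction-free.

\begin{lem}
\label{lem:sf}
Let $H\in\Qsf(\bfu,\lambda)$. Suppose that $1\le\log H/\log\lambda\le N$ for all positive real $\bfu$ and $\lambda\ne1$. Then $(H-1)/(\lambda-1)\in\Qsf(\bfu,\lambda)$.
\end{lem}
\begin{proof}
Write $H=H_1/H_2$, where $H_1,H_2$ are polynomials with positive integer coefficients. By continuity $H=1$ at $\lambda=1$. So $P=(1+\lambda)(H_1-H_2)/(\lambda-1)$ is a polynomial. Put $R=H_1+H_2$. Since $\tanh$ is odd, and increasing and concave on $\bbR_{\ge0}$,
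\[
\frac PR=\frac{\tanh(\frac12\log H)}{\tanh(\frac12\log\lambda)}\in[1,N].
\]
Thus $R\le P\le NR$ on the positive orthant. Fix a weight vector, scale the variables by the corresponding powers of a parameter, and let the parameter tend to infinity. We see that $P$ and $R$ have the same weighted degree, and that the initial form of $P$ is at least that of $R$, which is positive. By Theorem \ref{thm:Han}, $P$ is subtraction-free. Hence so is $(H-1)/(\lambda-1)=P/((1+\lambda)H_2)$.
\end{proof}

\begin{prop}[Monotonicity]
\label{prop:mono}
Let $\gamma$ be admissible. If $\bfy\le\bfy'$ are $n$-tuples in an ordered semifield, then
\[
M_\gamma(\bfy')\prod_{i\in I}\frac{y'_i}{y_i}\ \le\ M_\gamma(\bfy).
\]
\end{prop}
\begin{proof}
Change one coordinate $i\in I$ at a time. Put
\[
A(\bfu,\lambda)=M_\gamma(\bfu)/M_\gamma(u_1,\dots,\lambda u_i,\dots,u_n).
\]
By \eqref{eq:slope}, $2\le\log A/\log\lambda\le N-1$ for positive real arguments with $\lambda\neq1$. Apply Lemma \ref{lem:sf} to $\lambda^N/A$ and to $A/\lambda$. It shows that
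\[
p=\frac{\lambda^N-A}{\lambda-1},\qquad q=\frac{A-\lambda}{\lambda-1}
\]
are subtraction-free. The identity $A=(p\lambda+q\lambda^N)/(p+q)$ therefore holds in $\Qsf(\bfu,\lambda)$, and hence in every semifield. In an ordered semifield, $\lambda\ge1$ implies $\lambda^N\ge\lambda$, and so $A\ge\lambda$.
\end{proof}

\section{Synchronicity from inequalities}
\label{sec:ordered}

\subsection{Sign and order synchronicity}
In this subsection $\bfB$ is skew-symmetrizable, $\bbP$ is any ordered semifield, and $s,t\in\bbT_n$. The $x$-variables may be taken with any coefficients.

\begin{thm}[Sign synchronicity]
\label{thm:one}
Let a $Y$-pattern in $\bbP$ satisfy $\bfy_s\le\one$ and $\bfy_t\le\one$. Then $x_{i;s}\in\bfx_t$ for every $i$ with $y_{i;s}\ne1$. In particular, if $\bfy_s<\one$ and $\bfy_t\le\one$, then $\Sigma_t=\sigma\Sigma_s$ for some $\sigma\in S_n$.
\end{thm}
\begin{proof}
We may assume $I\ne\emptyset$. Put $\pi=\prod_{i\in I}y_{i;s}^{-1}$. Each factor lies between $1$ and $\pi$, so it suffices to show $\pi\le1$.

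For admissible $\gamma$, the element $M_\gamma(\one)\in\bbP$ is the image of the rational number $\rho_\gamma=e^{L(\gamma)}$ under the homomorphism $\bbQ_{>0}\to\bbP$. By Proposition \ref{prop:mono} and $\bfy_t\le\one$,
\begin{equation}
\label{eq:rho}
\rho_\gamma\,\pi\le M_\gamma(\bfy_s)\le1\qquad\text{in }\bbP.
\end{equation}
If $L$ vanishes on $\bbR^J$, then $\rho_\gamma=1$ and we are done.

Otherwise, by Proposition \ref{prop:beta}, $L$ takes both signs on the open cone $\Omega$. So there are admissible vectors whose numbers $\rho_+,\rho_-$ satisfy $\rho_+>1>\rho_-$ in $\bbQ$. Write
\[
\rho_-^{-1}=(1-a)+a\rho_+^h
\]
with a large integer $h$ and a rational number $0<a<1$. By \eqref{eq:rho}, $\rho_+\le\pi^{-1}\le1$ in $\bbP$. Hence $\rho_-^{-1}\le(1-a)\oplus a=1$ in $\bbP$. Using \eqref{eq:rho} again, $\pi\le\rho_-^{-1}\le1$.

The last assertion follows from Theorem \ref{thm:sync}.
\end{proof}

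\begin{thm}[Order synchronicity]
\label{thm:two}
Let two $Y$-patterns of $\bfB$ in $\bbP$ satisfy $\bfy_s\le\bfy'_s$ and $\bfy_t\le\bfy'_t$. Then for every $i$ with $y_{i;s}\ne y'_{i;s}$ there is an index $k$ such that
\[
x_{i;s}=x_{k;t},\qquad y'_{i;s}/y_{i;s}=y'_{k;t}/y_{k;t}.
\]
In particular, if $\bfy_s<\bfy'_s$, then $\Sigma_t=\sigma\Sigma_s$ for some $\sigma\in S_n$.
\end{thm}
\begin{proof}
If $I\ne\emptyset$, choose an admissible $\gamma$, which exists by Proposition \ref{prop:beta}. Since $\bfy_t\le\bfy'_t$, we have $M_\gamma(\bfy_s)\le M_\gamma(\bfy'_s)$. Proposition \ref{prop:mono} gives $\prod_{j\in I}y'_{j;s}/y_{j;s}\le1$. So $y'_{j;s}=y_{j;s}$ for all $j\in I$. The given index $i$ is therefore not in $I$, and $x_{i;s}=x_{k;t}$ for some $k$. The ratios agree by Lemma \ref{lem:shared}. The last assertion follows from Theorem \ref{thm:sync}.
\end{proof}

\begin{rem}
Reversing the order gives Theorem \ref{thm:one} with $\ge$ in place of $\le$. No other pattern of signs is possible. Indeed, add zero rows and columns to the matrix in \eqref{eq:golden} and relabel. This gives, for any mixed pattern of conditions $y_i>1$ and $y_i<1$, a real $Y$-seed satisfying them that returns to itself while the cluster changes. The condition $y_{i;s}\ne1$ cannot be dropped either, as the trivial semifield shows.
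\end{rem}

\subsection{More synchronicity results}
The first corollary replaces the covering hypothesis of \cite{Nak21} by a sign condition. For principal coefficients the target of $\varphi$ is $\mathrm{Trop}(\bfu)$, and (b) is automatic.

\begin{cor}
\label{cor:Yseed}
Let $(\Sigma_t)$ have coefficients in any semifield. Suppose that, for some $t_0$, the subsemifield generated by $\bfy_{t_0}$ has a homomorphism $\varphi$ to an ordered semifield with $\varphi(\bfy_{t_0})<\one$. Then the following are equivalent:
\par
(a). For all $s,t,\sigma$, the equality $(\bfy_t,B_t)=\sigma(\bfy_s,B_s)$ implies $\Sigma_t=\sigma\Sigma_s$.
\par
(b). No permutation other than the identity fixes $(\bfy_{t_0},B_{t_0})$.
\end{cor}
\begin{proof}
Taking $s=t=t_0$ shows that (a) implies (b). Conversely, assume (b) and let $(\bfy_t,B_t)=\sigma(\bfy_s,B_s)$. Let $k_1,\dots,k_p$ be the labels of the path from $s$ to $t_0$. Follow $\sigma(k_1),\dots,\sigma(k_p)$ from $t$ to a vertex $r$. Then $(\bfy_r,B_r)=\sigma(\bfy_{t_0},B_{t_0})$, so $\varphi(\bfy_r)<\one$. By Theorem \ref{thm:one}, $\Sigma_r=\tau\Sigma_{t_0}$ for some $\tau$, and $\tau=\sigma$ by (b). Mutating back gives $\Sigma_t=\sigma\Sigma_s$.
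\end{proof}

The next corollary concerns $y$-variables without their exchange matrices, and it needs no sign condition.

\begin{cor}
Let $\bbP$ be a totally ordered abelian group with $\oplus=\max$. Suppose that the entries of some $\bfy_{t_0}$ are multiplicatively independent. Then $\bfy_t=\sigma\bfy_s$ if and only if $\Sigma_t=\sigma\Sigma_s$.
\end{cor}
\begin{proof}
Each mutation is a unimodular monomial transformation, determined by whether $y_k>1$. So every $\bfy_r$ is multiplicatively independent, and no $y_{k;r}$ equals $1$. If $\bfy_t=\sigma\bfy_s$, then the composite transformation from $s$ to $t$ is $\sigma$.

Order $\bbP\times\bbZ$ lexicographically, and let $\bfy'$ be the $Y$-pattern in it with $y'_{i;s}=(y_{i;s},i)$. It undergoes the same transformations, so $\bfy'_t=\sigma\bfy'_s$. Theorem \ref{thm:two} applies to $\bfy$ and $\bfy'$. The ratios $y'_{i;s}/y_{i;s}$ are distinct, so $x_{i;s}=x_{\sigma(i);t}$ for all $i$. Now use Theorem \ref{thm:sync}. The converse is trivial.
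\end{proof}

\begin{cor}[Numerical tests]
Regard $\bfy_t$ as a function of $\bfy_s\in\bbR^n_{>0}$. The following are equivalent:
\par
(a). $\Sigma_t=\sigma\Sigma_s$ for some $\sigma\in S_n$.
\par
(b). At one point we have $\bfy_s>\one$ and $\bfy_t\ge\one$.
\par
(c). At one point all derivatives $\partial y_{k;t}/\partial y_{i;s}$ are nonnegative.
\end{cor}
\begin{proof}
By Theorem \ref{thm:sync}, (a) implies (b) and (c) at every point with $\bfy_s>\one$. By Theorem \ref{thm:one} for the opposite order, (b) implies (a). In case (c) the Jacobian matrix is invertible and nonnegative. So a small step from $\bfy_s$ in the direction $\one$ increases every entry of $\bfy_t$, and Theorem \ref{thm:two} gives (a).
\end{proof}

Finally, fix a $Y$-pattern $\bfy$ in $\bbR_{>0}$. A point of the cone over the cluster complex is a formal product $\prod_i\ux_{i;t}^{a_i}$ with real $a_i\ge0$. The \emph{pre-earthquake map} of \cite{AIK} sends it to the $Y$-pattern $\bfy'$ with $y'_{i;t}=e^{a_i}y_{i;t}$. Theorem \ref{thm:two} says that $\bfy'$ determines the formal product.

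\begin{cor}
The pre-earthquake map is injective for every skew-symmetrizable $B$-pattern and every base point.
\end{cor}

\section{Open problem}
\label{sec:open}

Theorem \ref{thm:sync} holds for all $B$-patterns, but we have proved the results of Section \ref{sec:ordered} only for skew-symmetrizable ones. Without $\Delta$, the identity \eqref{eq:pair} relates the $y$-variables of $\bfB$ to the $x$-variables of $\bfB^\vee$. We do not know how to realize the real parameters $\theta$ of the former by the latter.

\begin{problem}
Do Theorems \ref{thm:one} and \ref{thm:two} hold for all totally sign-skew-symmetric matrices?
\end{problem}

Our results recognize periods but do not describe generators for them. So they do not settle the problem on fundamental relations in \cite[Section 6]{Nak21}.

\part{Synchronicity for generalized cluster algebras}
\label{part:GCA}

\section{Synchronicity from inequalities in GCA}

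We follow \cite[Section 7]{Nak21} for generalized cluster algebras (GCA), with skew-symmetrizable exchange matrices. A seed now includes exchange polynomials $Z_k(\eta)=\sum_{j=0}^{r_k}z_{k,j}\eta^j$ over $\bbP$, with $z_{k,0}=z_{k,r_k}=1$. Mutation at $k$ reverses the coefficients of $Z_k$. In \eqref{eq:xmut}--\eqref{eq:bmut}, each $[\,\cdot\,]_+$ is multiplied by $r_k$, while $1+\hat y_k$ and $1\oplus y_k$ become $Z_k(\hat y_k)$ and $Z_k|_\bbP(y_k)$.

We use three known facts. The separation formulas \eqref{eq:sep} hold with polynomials $F^s_{i;t}(\bfu,\bfz)$, and $F^s_{i;t}(0,\bfz)=1$ \cite[Theorems 7.4, 7.8 and 8.2]{Nak21}. These polynomials have nonnegative integer coefficients \cite{BLM}. Consequently, $\bfx_t=\sigma\bfx_s$ implies $\Sigma_t=\sigma\Sigma_s$ \cite[Section 9]{Nak21}.

\begin{thm}
Let $\bbP$ be an ordered semifield.
\par
(1). Theorem \ref{thm:two} holds for any two $Y$-patterns of GCA in $\bbP$ with the same exchange polynomials.
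\par
(2). Theorem \ref{thm:one} holds for GCA if $\bbP=\bbR_{>0}$ with its usual or opposite order, or if all $z_{k,j}$ lie in the image of $\bbQ_{>0}\to\bbP$.
\end{thm}

The last case includes the $Y$-principal coefficients of \cite{Nak21}, for which all $z_{k,j}=1$.

\begin{proof}
We go through Section \ref{sec:mono}. Lemma \ref{lem:monomial} holds by the same proof at $\bfz=\one$, where the exchange polynomial takes the value $r_k+1$ at $\one$. So $I$ and $J$ are again characterized by nontrivial $F$-polynomials. Define $N_i$ from the exponents of $F^t_{i;s}$ in $\bfu$. By positivity these exponents are the same for every positive real $\bfz$, and hence so is $\Omega$.

Fix a positive real $\bfz$. In $X_\theta$ and $Y_\theta$, multiply $[\,\cdot\,]_+$ by $r_k$. The pairing $\sum_j\delta_ja_jw_j$ is still preserved. These maps are the logarithmic Jacobians for $\theta=y_k\frac{dZ_k}{d\eta}(y_k)/Z_k(y_k)$. So Lemmas \ref{lem:Jac} and \ref{lem:shared} hold.

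For Proposition \ref{prop:beta}, take $\beta_k=\log F^s_{k;t}(\one,\bfz)$. Then $\beta_k>0$ exactly for $k\in J$, and $L(\beta)=0$ as before. Specializing the principal coefficients to $\bfy=\one$ and to our $\bfz$ gives variables $\ux_{i;r}$ whose exchange relations have no denominator $Z_k|_\bbP$ and do not involve the initial point. So, as before, $1$ is a sum over the terms of $F^t_{i;s}$ of a coefficient times $e^{\langle\beta,m\rangle}$, and there are at least two terms for $i\in I$.

These coefficients need not be integers now, but they equal $1$ at the vertices of the Newton polytope. To see this, substitute $\bfu=e^{\lambda w}$, where $w$ has $\bbQ$-linearly independent entries, and let $\lambda\to\infty$. Each $Z_k$ is monic with constant term $1$. So by induction along the path, every $y$-variable and every $F$-polynomial is asymptotic to a Laurent monomial in $\bfu$ with coefficient $1$. Every vertex is selected by some such $w$. Thus $\langle\beta,m\rangle<0$ for the elements $m$ coming from vertices, and for all $m\in N_i$ by convexity. Hence $\beta\in\Omega$.

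The bounds \eqref{eq:slope} depend only on the sets $N_i$, so they are uniform in $\bfz$. We may therefore include $\bfz$ among the variables $\bfu$ of Lemma \ref{lem:sf}. Proposition \ref{prop:mono} follows for every $\bfz$ in $\bbP$, and (1) follows as before.

For (2), form $\beta$ and $L$ with the given real or rational $\bfz$. Then $M_\gamma(\one,\bfz)$ is the real or rational number $e^{L(\gamma)}$, viewed in $\bbP$. The proof of Theorem \ref{thm:one} applies, with $a$ real in the first case.
\end{proof}

Some restriction in (2) is necessary.

\begin{ex}
Let $n=2$, $b_{12}=-b_{21}=-1$, and $\bbP=\mathrm{Trop}(u)$, ordered so that $u<1$. Let $Z_1=1+u^{-1}\eta+\eta^2$ and $Z_2=1+\eta$. Mutating at $1$ and then at $2$ gives
\[
\bfy_s=(1,u)\to(1,1)\to(1,1)=\bfy_t .
\]
Thus $\bfy_s\le\one$, $\bfy_t\le\one$, and $y_{2;s}\ne1$. However, both $F$-polynomials at $t$ are nontrivial, so $x_{2;s}\notin\bfx_t$.
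\end{ex}

\end{document}
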